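\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={5.8in,8.4in},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\p{\partial}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\ii{{\rm i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diam}{Diam}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Recovering a potential with one source]{A short proof that one source determines a time-dependent potential in the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feizmohammadi and Kian proved that one suitably chosen source, placed outside a convex domain, determines a time-dependent potential in the wave equation throughout the region allowed by finite speed of propagation. We give a short, self-contained proof. Our source launches a sum of plane waves with kinks along a dense family of null hyperplanes. Two such hyperplanes meet in a negligible subset of each, so the response to every kink can be read off exactly from the measurement. An induction on moments then recovers the potential. The proof needs no high frequency asymptotics and no microlocal analysis. The source is real and bounded, and the potential need only be differentiated once, in time.
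\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and outline of the method}

Fix $n\geq2$, $T>0$ and domains $\Omega\subset\subset\tilde\Omega$ in $\R^n$, and write $\Box=\p_t^2-\Delta_x$. A potential $V\in L^\infty((0,T)\times\Omega)$, always extended by zero to $x\notin\Omega$, and a source $f\in L^2(\R^{1+n})$ produce a wave $u$ through
\begin{equation}\label{pf}
\begin{cases}
(\Box+V)u=f & \text{in }(0,T)\times\R^n,\\
u=\p_tu=0 & \text{at }t=0.
\end{cases}
\end{equation}
There is exactly one solution in the energy space
\begin{equation}\label{energy}
\mathcal C^1([0,T];L^2(\R^n))\cap\mathcal C([0,T];H^1(\R^n)),
\end{equation}
and it depends continuously on $f$. The inverse problem is to choose one source in $(0,T)\times(\tilde\Omega\setminus\overline\Omega)$, with no knowledge of $V$, so that the values of $u$ on that same set determine $V$.

\subsection{Main results}
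A signal must have time to reach a point of $\Omega$ and to leave $\Omega$ again. The largest open set on which $V$ can be recovered is therefore
\[
\D=\{(t,x)\in(0,T)\times\Omega:\ \dist(x,\p\Omega)<t<T-\dist(x,\p\Omega)\}.
\]
We prove the following form of the theorem of Feizmohammadi and Kian \cite[Theorem 1]{FK}.

\begin{theorem}\label{t0}
Suppose that $\Omega$ is convex and $T>\Diam(\Omega)$. There is a bounded, real-valued $f\in L^2(\R^{1+n})$ with $\supp f\subset(0,T)\times(\tilde\Omega\setminus\overline\Omega)$ that has the following property. Let $V_1,V_2$ be potentials in the class
\begin{equation}\label{class}
V,\ \p_tV\in\mathcal C([0,T]\times\overline\Omega),
\end{equation}
and let $u_1,u_2$ be the corresponding solutions of \eqref{pf}. Then
\[
u_1=u_2\ \text{ on }(0,T)\times(\tilde\Omega\setminus\overline\Omega)
\quad\Longrightarrow\quad V_1=V_2\ \text{ on }\D.
\]
\end{theorem}

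This contains the statement in \cite{FK}, where both domains have smooth strictly convex boundaries and the potentials lie in $\mathcal C^4([0,T]\times\R^n)\cap\mathcal C([0,T];\mathcal C^4_0(\Omega))$.

Our source is zero for $t\notin(0,T)$, and its support is taken in the slab $(0,T)\times\R^n$ where the equation is posed. Some such convention is necessary, in \cite{FK} as well: for any source that determines $V$ on $\D$, the closure of the support in $\R^{1+n}$ contains $\{0\}\times\p\Omega$. Remark~\ref{r_support} proves this and shows that no other point outside $(0,T)\times(\tilde\Omega\setminus\overline\Omega)$ is needed.

\subsection{Previous literature}
With infinitely many sources, a potential is usually recovered by reduction to its integrals over lines. This goes back to Rakesh and Symes \cite{RSy} for time-independent potentials, and to Stefanov \cite{St89} and Ramm and Rakesh \cite{RR} for time-dependent ones. In the latter case the lines are light rays. Stefanov \cite{St17} proved support theorems for the light ray transform by analytic microlocal analysis.

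With a single measurement, the method of Bukhgeim and Klibanov \cite{BK} recovers time-independent coefficients, but it needs non-vanishing initial data. Helin, Lassas and Oksanen \cite{HLO} worked with zero initial data. They superposed a dense family of point sources and traced the singularities of the wave back to the individual sources, thereby finding the scattering relation of a metric. Feizmohammadi and Kian \cite{FK} superposed wave packets along a dense family of light rays. Theirs is the only earlier proof of the theorem that we know.

Plane waves with a singular front are also an established tool. Rakesh and Salo \cite{RSa} used two of them to find a time-independent potential. Krishnan, Rakesh and Senapati \cite{KRS} treated time-dependent coefficients, using a separate experiment for each delay of the front.

\subsection{A comparison with the previous literature}
The proof in \cite{FK} constructs three-term geometric optics solutions with shrinking supports and sums them over both rays and frequencies. It then estimates the interactions between the terms in a high frequency limit, and concludes with the support theorem \cite[Theorem 2.1]{St17}. Here there is one series, whose terms are explicit and have no frequency parameter. Dominated convergence separates the terms, and a differentiation under the integral sign replaces the support theorem. The only facts about the wave equation that the proof takes for granted are well-posedness in \eqref{energy} and Duhamel's formula.

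Three ideas are borrowed. Summing a dense family of sources comes from \cite{HLO,FK}. That a singular front picks up the integral of the potential along its rays is classical, see \cite[Chapter VI]{CH} and \cite{RSa,KRS}. The induction in Lemma~\ref{l_moment} adapts Strichartz's proof of the support theorem for the Radon transform \cite{Str}; see \cite{FIO,BMO} for related inductions for the light ray transform. What we add is the choice of kinked plane waves on whole null hyperplanes. It makes the separation of the terms exact, and by Lemma~\ref{l_cover} it loses no point of $\D$.

\subsection{Outline of the paper}
We arrange that the free wave generated by $f$ equals $\sum_kc_k(t-s_k-\theta_k\cdot x)_+$ for $x\in\Omega$. The scattered wave is $\mathcal C^1$ in time, so the only kinks in $Vu$ are the ones we put there. An integration by parts shows that they appear in the exterior data.

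Section~\ref{s_prelim} contains the regularity of the scattered wave and the choice of hyperplanes. Section~\ref{s_source} defines $f$. Section~\ref{s_formula} extracts the contribution of one hyperplane from the measurement. Section~\ref{s_proof} recovers $V$ from these contributions.

\section{Preliminaries}\label{s_prelim}

\subsection{Notation and the scattered wave}
We write $a_+=\max(a,0)$ and $\nabla=\nabla_x$. Given $f$, we denote by $U$ the solution of \eqref{pf} with zero potential, and we call $r=u-U$ the scattered wave. It has zero initial data and satisfies
\begin{equation}\label{r_eq}
\Box r=-Vu=-VU-Vr .
\end{equation}

\begin{lemma}\label{l_reg}
If $V$ satisfies \eqref{class}, then $r\in L^2(\R^n_x;\mathcal C^1([0,T]))$.
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{class}, $F=-Vu$ lies in $\mathcal C^1([0,T];L^2(\R^n))$. Duhamel's formula gives
\[
\p_tr(t)=\int_0^t\cos(\sigma\sqrt{-\Delta})\,F(t-\sigma)\,d\sigma ,
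\]
so $\p_tr$ lies in the same space. Hence $r\in H^2(0,T;L^2(\R^n))=L^2(\R^n;H^2(0,T))$, and $H^2(0,T)$ embeds in $\mathcal C^1([0,T])$.
\end{proof}

We always use the representative of $r$ that is $\mathcal C^1$ in $t$.

\subsection{A dense family of null hyperplanes}
We call the null hyperplane $t=s+\theta\cdot x$ \emph{admissible} if $(s,\theta)$ belongs to the open set
\[
\A=\{(s,\theta)\in\R\times\mathbb S^{n-1}:\ 0<s+\theta\cdot x<T\ \text{ for all }x\in\overline\Omega\}.
\]

\begin{lemma}\label{l_cover}
Every point of $\D$ lies on an admissible hyperplane.
\end{lemma}

\begin{proof}
Fix $(t,x)\in\D$ and put $a(\theta)=\max_{y\in\overline\Omega}\theta\cdot(x-y)$. Over $\overline\Omega$, the hyperplane through $(t,x)$ with direction $\theta$ occupies the times from $t-a(\theta)$ to $t+a(-\theta)$. So it is admissible when $\theta$ lies in both of the open sets
\[
A_-=\{\theta\in\mathbb S^{n-1}:a(\theta)<t\},\qquad
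A_+=\{\theta\in\mathbb S^{n-1}:a(-\theta)<T-t\}.
\]
These sets cover the sphere, because $a(\theta)+a(-\theta)\leq\Diam(\Omega)<T$. Let $y_0$ be a point of $\p\Omega$ nearest to $x$, and let $\nu$ be the inward unit normal of a supporting hyperplane of $\Omega$ at $y_0$. Then $a(\nu)=\nu\cdot(x-y_0)\leq\dist(x,\p\Omega)$, so $\nu\in A_-$ and $-\nu\in A_+$. As $n\geq2$, the sphere is connected, and so $A_-\cap A_+\neq\emptyset$.
\end{proof}

Choose a dense sequence of distinct points $(s_k,\theta_k)\in\A$, $k\in\N$, and set
\[
\ell_k(x)=s_k+\theta_k\cdot x .
\]
For $q\in\mathcal C([0,T]\times\overline\Omega)$ we define the continuous function
\[
\K q(s,\theta,\xi)=\int_\Omega q(s+\theta\cdot x,x)\,e^{\ii\xi\cdot x}\,dx,
\qquad (s,\theta)\in\A,\quad \xi\in\R^n .
\]
It is the Fourier transform of the restriction of $q$ to an admissible hyperplane. The measurement will give $\K V$ for $\xi\perp\theta$, and the moment argument will give it for all $\xi$.

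\section{Construction of the universal source function}\label{s_source}

Let $d(x)=\dist(x,\Omega)$, and fix $0<\varepsilon\leq\frac12$ with $\{d\leq2\varepsilon T\}\subset\tilde\Omega$. The sets $\{d(x)\leq\varepsilon t\}$ and $\{d(x)\geq2\varepsilon t\}$ are disjoint and closed in $(0,\infty)\times\R^n$. So there is a real $\chi\in\mathcal C^\infty((0,\infty)\times\R^n)$ equal to $1$ on the first and to $0$ on the second. For $0<t\leq T$ define
\[
U_k(t,x)=\chi(t,x)\,(t-\ell_k(x))_+ .
\]
Where $\chi\neq0$ we have $d(x)<t$, and hence $\ell_k(x)>\min_{\overline\Omega}\ell_k-t$. Thus $U_k=0$ for $t\leq\frac12\min_{\overline\Omega}\ell_k$, and this number is positive. It follows that $U_k$ has compact support in $(0,T]\times\R^n$, belongs to \eqref{energy} and has zero initial data. Since $(t-\ell_k)_+$ solves the free wave equation,
\[
f_k:=\Box U_k=(\Box\chi)\,(t-\ell_k)_++2(\p_t\chi+\theta_k\cdot\nabla\chi)\,\mathbf 1_{\{t>\ell_k\}} .
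\]
This function is real and bounded on $(0,T)\times\R^n$, and it is supported in
\begin{equation}\label{supp}
\{(t,x):\ 0<t<T,\ \varepsilon t\leq d(x)\leq2\varepsilon t\}\subset(0,T)\times(\tilde\Omega\setminus\overline\Omega).
\end{equation}
Our source is
\begin{equation}\label{source}
f=\sum_{k=1}^\infty c_kf_k,\qquad c_k=\frac{2^{-k}}{1+\|f_k\|_{L^\infty}},
\end{equation}
extended by zero to $t\notin(0,T)$. The series converges uniformly, hence in $L^2$, and $f$ is supported in \eqref{supp}. By continuous dependence on the source, $U=\sum_kc_kU_k$. In particular,
\begin{equation}\label{U}
U(t,x)=\sum_{k=1}^\infty c_k\,(t-\ell_k(x))_+\qquad\text{on }(0,T)\times\Omega .
\end{equation}

\section{A representation formula}\label{s_formula}

Fix $k\in\N$ and $\xi\in\R^n$ with $\xi\cdot\theta_k=0$. Choose $\eta\in\mathcal C_0^\infty(\tilde\Omega)$ equal to $1$ near $\overline\Omega$, with $0<\ell_k<T$ on $\supp\eta$. For $s$ in a small open interval $J\ni s_k$ and $x\in\supp\eta$, we then have $0<s+\theta_k\cdot x<T$, and we abbreviate
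\[
g^s(x)=g(s+\theta_k\cdot x,x)
\]
for a function $g$ of $(t,x)$. Define
\[
I(s)=2\int_{\tilde\Omega\setminus\overline\Omega}(u-U)^s\,(\theta_k\cdot\nabla\eta)\,e^{\ii\xi\cdot x}\,dx,\qquad s\in J .
\]
This function is continuous by Lemma~\ref{l_reg}. Since $U$ is known, $I$ is determined by the restriction of $u$ to $(0,T)\times(\tilde\Omega\setminus\overline\Omega)$.

\begin{theorem}\label{t1}
Let $f$ be the source \eqref{source} and let $V$ satisfy \eqref{class}. Then $I\in\mathcal C^1(J)$, the function $I'$ has right and left derivatives $I''_\pm(s_k)$ at $s_k$, and
\[
I''_+(s_k)-I''_-(s_k)=c_k\,\K V(s_k,\theta_k,\xi).
\]
\end{theorem}

\begin{proof}
Put $b=\eta\,e^{\ii\xi\cdot x}$, so that $\theta_k\cdot\nabla b=(\theta_k\cdot\nabla\eta)e^{\ii\xi\cdot x}$. For $h\in\mathcal C_0^\infty(J)$, the function $b(x)\,h(t-\theta_k\cdot x)$ lies in $\mathcal C_0^\infty((0,T)\times\R^n)$ and
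\[
\Box(b\,h)=2(\theta_k\cdot\nabla b)\,h'-(\Delta b)\,h .
\]
Test \eqref{r_eq} against it and substitute $t=s+\theta_k\cdot x$. As $h$ is arbitrary, we obtain
\begin{equation}\label{identity}
I'(s)=\int_\Omega V^s\,U^s\,e^{\ii\xi\cdot x}\,dx+\int_{\supp\eta}r^s\,(V^sb-\Delta b)\,dx
\end{equation}
in the sense of distributions on $J$. The first integral is continuous in $s$. The second is $\mathcal C^1$ in $s$, by Lemma~\ref{l_reg}, \eqref{class} and dominated convergence. So $I\in\mathcal C^1(J)$, and only the first integral can contribute to the jump.

By \eqref{U}, for $x\in\Omega$ we have $U^s(x)=c_k(s-s_k)_++W(s,x)$, where
\[
W(s,x)=\sum_{m\neq k}c_m\,\bigl(s-s_k+\ell_k(x)-\ell_m(x)\bigr)_+ .
\]
The affine functions $\ell_m$ are distinct, so almost every $x$ satisfies $\ell_m(x)\neq\ell_k(x)$ for all $m\neq k$. For such $x$, every term of $W$ is differentiable at $s=s_k$. The $m$-th term is Lipschitz in $s$ with constant $c_m$, and $\sum_m c_m\leq1$. Dominated convergence for the difference quotients, first in $m$ and then in $x$, shows that $\int_\Omega V^s\,W\,e^{\ii\xi\cdot x}\,dx$ is differentiable at $s_k$.

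Thus $I'(s)$ is the sum of a function differentiable at $s_k$ and
\[
c_k\,(s-s_k)_+\,\K V(s,\theta_k,\xi).
\]
At $s_k$, this last function has left derivative $0$ and right derivative $c_k\,\K V(s_k,\theta_k,\xi)$.
\end{proof}

\section{Proof of the main result}\label{s_proof}

It remains to remove the restriction $\xi\perp\theta$.

\begin{lemma}\label{l_moment}
Let $q$ satisfy \eqref{class}, and suppose that
\begin{equation}\label{vanish}
\K q(s,\theta,\xi)=0\qquad\text{for all }(s,\theta)\in\A\text{ and }\xi\perp\theta .
\end{equation}
Then $q(s+\theta\cdot x,x)=0$ for all $(s,\theta)\in\A$ and $x\in\Omega$.
\end{lemma}

\begin{proof}
We first show that $tq$ also satisfies \eqref{vanish}. Given orthogonal unit vectors $\theta,\omega$, rotate them in their plane:
\[
\theta_\alpha=\theta\cos\alpha+\omega\sin\alpha,\qquad
\omega_\alpha=\omega\cos\alpha-\theta\sin\alpha .
\]
The function $G(s,\alpha,\lambda)=\K q(s,\theta_\alpha,\lambda\omega_\alpha)$ vanishes on the open set where $(s,\theta_\alpha)\in\A$ and $\lambda\in\R$. For $(s,\theta)\in\A$, differentiation under the integral at $\alpha=0$ gives
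\begin{align*}
\p_\alpha G&=\int_\Omega\bigl[(\omega\cdot x)\,\p_tq-\ii\lambda(\theta\cdot x)\,q\bigr]e^{\ii\lambda\omega\cdot x}\,dx,\\
\p_\lambda\p_sG&=\ii\int_\Omega(\omega\cdot x)\,\p_tq\;e^{\ii\lambda\omega\cdot x}\,dx,
\end{align*}
with $q$ and $\p_tq$ evaluated at $(s+\theta\cdot x,x)$. Hence
\begin{equation}\label{recursion}
\lambda\,\K(tq)(s,\theta,\lambda\omega)=(\lambda s+\ii\p_\alpha-\p_\lambda\p_s)G\big|_{\alpha=0},
\end{equation}
and the right side is zero. This proves \eqref{vanish} for $tq$ when $\xi\neq0$, and the case $\xi=0$ follows by continuity.

Since $tq$ again satisfies \eqref{class}, induction gives \eqref{vanish} for every $t^mq$. Summing the exponential series gives it for $e^{\ii\tau t}q$, $\tau\in\R$. Therefore
\[
\K q(s,\theta,\xi+\tau\theta)=e^{-\ii\tau s}\,\K(e^{\ii\tau t}q)(s,\theta,\xi)=0,\qquad \xi\perp\theta,\quad\tau\in\R .
\]
So the function $x\mapsto q(s+\theta\cdot x,x)$, which is continuous on $\Omega$ and extended by zero, has vanishing Fourier transform.
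\end{proof}

\begin{proof}[Proof of Theorem~\ref{t0}]
Let $f$ be the source \eqref{source}. Suppose that $u_1=u_2$ on $(0,T)\times(\tilde\Omega\setminus\overline\Omega)$, and put $q=V_1-V_2$. The two potentials give the same functions $I$, so Theorem~\ref{t1} yields $\K q(s_k,\theta_k,\xi)=0$ for all $k$ and all $\xi\perp\theta_k$.

Given $(s,\theta)\in\A$ and $\xi\perp\theta$, let $(s_k,\theta_k)\to(s,\theta)$ along a subsequence. The vectors $\xi-(\xi\cdot\theta_k)\theta_k$ are orthogonal to $\theta_k$ and tend to $\xi$, so \eqref{vanish} holds by continuity. By Lemma~\ref{l_moment}, $q$ vanishes on every admissible hyperplane. By Lemma~\ref{l_cover}, it vanishes on $\D$.
\end{proof}

\begin{remark}
The proof also reconstructs $V$. Theorem~\ref{t1} and continuity give $\K V$ for $\xi\perp\theta$. The identity \eqref{recursion}, whose derivation does not use \eqref{vanish}, then gives each $\K(t^mV)$ in turn. Summation and Fourier inversion give $V$ on every admissible hyperplane.
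\end{remark}

\begin{remark}\label{r_support}
We justify what was said about supports after Theorem~\ref{t0}. Suppose that a source vanishes near $(0,y)$ for some $y\in\p\Omega$. By finite speed of propagation, its free wave $U$ vanishes on $(0,\delta)\times B(y,\delta)$ for some $\delta>0$. This set meets $\D$. Any smooth $V$ compactly supported in the intersection has $VU=0$, and so gives the same solution as the zero potential. Hence the closed support of a universal source contains $\{0\}\times\p\Omega$.

Conversely, let $f^\sharp$ be the part of \eqref{source} with $t>T/(1+\varepsilon)$. There $d(x)\geq\varepsilon t>T-t$, so the free wave generated by $f^\sharp$ vanishes on $(0,T)\times\Omega$. Replacing $f$ by $f-f^\sharp$ therefore subtracts the same function from $u$ for every $V$, and Theorem~\ref{t0} holds for $f-f^\sharp$. By \eqref{supp}, the closed support of this source in $\R^{1+n}$ lies in
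\[
\bigl((0,T)\times(\tilde\Omega\setminus\overline\Omega)\bigr)\cup\bigl(\{0\}\times\p\Omega\bigr).
\]
\end{remark}

\end{document}
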